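\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Dark or at rest: When a multi-element fluid can move in a static spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A one-element perfect fluid that moves with respect to the static frame of its own gravitational field is known to be a dark fluid, $p=-\rho=const$. The proof fails for a mixture, whose momenta can cancel. We extend the result to any number of separately conserved elements, with no spatial symmetry and no equation of state, in globally hyperbolic static spacetimes with finite energy and the dominant energy condition. One element may flow arbitrarily, a second may depend on time but has no circulation, and the others are steady and have no circulation. Every element is then at rest or dark. We next show that, for steady elements without circulation, staticity itself follows from stationarity. In particular, a closed stationary universe filled with steady irrotational barotropic fluids is static. Finally we construct regular closed universes showing that none of the conditions on the flows can be dropped. They include static two-element universes and stationary one-element universes whose only continuous symmetry is the time translation.
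\end{abstract}
\maketitle

\section{Introduction and motivation}
The two cosmological models of 1917 were both static, but their sources are related to the static frame in different ways. The matter of Einstein's universe \cite{Ein} is at rest in that frame. The source of de Sitter's universe \cite{des}, if the cosmological term is read as a dark fluid with equation of state (EOS) $p=-\rho=const.$, can be assigned any velocity. Nouri-Zonoz, Koohbor and Ramezani-Aval \cite{NKR} showed that a one-element perfect fluid has no third option, and used this to characterize the de Sitter-type spacetimes. Their argument is that a static spacetime has no gravitomagnetic field, so the Einstein field equations (EFEs) require the momentum density to vanish.

For a fluid with several elements the same argument gives only
\begin{equation}\label{balance}
\sum_I \frac{\rho_I+p_I}{1-v_I^2}\,{\bf v}_I=0 .
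\end{equation}
This equation was studied in \cite{NZ2}, where the two-element case was solved by choosing one element to be comoving and the other to be dark. Algebra does not force this choice, since two fluids in relative motion are equivalent to one anisotropic medium \cite{Let,FMP}. Some spherical solutions with two noncomoving stiff fluids and a singular center are given in \cite{Kos}. We know of no general result that decides when the terms of \eqref{balance} must vanish separately.

We call an element {\it synchronizable} if its worldlines have an orthogonal cross section. For a steady flow this is the absence of circulation. Our main objective is to show, under the global and energy conditions of Theorem 1, that\\
{\it in a static spacetime with any number of elements, each element is at rest or dark, provided that the second is synchronizable and the remaining ones after it are synchronizable and steady. The flow of the first element is unrestricted.}\\
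The result of \cite{NKR} is the case in which only the first element is present.

We then weaken the assumption on the metric. Lichnerowicz's theorem \cite{Lich} derives staticity from stationarity when the fluid is {\it assumed} to be comoving with the Killing vector. Theorem 2 allows any number of steady synchronizable elements, and derives both staticity and their comoving character.

Lastly we show that the conditions on the flows are needed. The examples also bear on another question. Stationary viscous stars are axisymmetric \cite{Lind}, whereas nonaxisymmetric stationary perfect fluids have been sought in post-Newtonian approximations \cite{GP}. To our knowledge, Theorem 3 gives the first globally regular, stationary, nonstatic perfect fluid spacetimes proved to have only one Killing vector. They are closed universes, not isolated stars.

Section II sets up the field equations, and Sec. III introduces synchronizable elements and a flux identity. Static spacetimes are treated in Sec. IV, stationary ones in Sec. V, and the examples in Sec. VI. Latin indices are spacetime indices and Greek indices are spatial. The signature is $(-+++)$ and $8\pi G=c=1$.

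\section{$3+1$-splitting and the field equations for a multi-element fluid}
We consider $n$ elements that interact only through gravity:
\begin{equation}\label{EFE}
G_{ab}+\Lambda g_{ab}=\sum_{I=1}^n T^I_{ab},\qquad T^I_{ab}=w_Iu^I_au^I_b+p_Ig_{ab},\qquad \nabla^aT^I_{ab}=0 .
\end{equation}
Here $w_I=\rho_I+p_I$ and $\Lambda$ is any real constant. The metric is $C^2$, the $u_I$ are continuous, and $p_I$ and $T^I$ are locally Lipschitz. In statements that specifically concern closed universes, all fields are smooth.

A stationary spacetime will be $\mathbb R\times\Sigma$, with $\Sigma$ connected and
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\gamma_{\alpha\beta}(dx^\alpha+X^\alpha dt)(dx^\beta+X^\beta dt),
\end{equation}
where $N>0$, ${\bf X}$ and $\gamma$ do not depend on $t$. The Killing vector is $\xi=\partial_t=N\nu+{\bf X}$, with $\nu$ the unit normal of the slices. The static case is ${\bf X}=0$. Dot products, the derivative $D$ and integrals refer to $\gamma$.

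Write $u_I=(\nu+{\bf v}_I)/\sqrt{1-v_I^2}$ and $\mu_I=w_I/(1-v_I^2)$. The energy density, momentum density and stress of an element are
\begin{equation}\label{split}
e_I=\mu_I-p_I,\qquad {\bf m}_I=\mu_I{\bf v}_I,\qquad p_I\gamma+\mu_I{\bf v}_I\otimes{\bf v}_I .
\end{equation}
The dominant energy condition $|p_I|\le\rho_I$ gives $\mu_I\ge0$ and $|{\bf m}_I|\le e_I$. The extrinsic curvature and the momentum constraint are
\begin{equation}\label{constraint}
K_{\alpha\beta}=-\frac1N D_{(\alpha}X_{\beta)},\qquad D^\beta(K_{\alpha\beta}-\gamma_{\alpha\beta}\,{\rm tr}K)=-\sum_I m_{I\alpha}.
\end{equation}
For ${\bf X}=0$ this is Eq. \eqref{balance}.

Each element has the conserved current $-T_I^{ab}\xi_b$. In a static spacetime its conservation law is
\begin{equation}\label{energy}
\partial_t(Ne_I)+D\cdot(N^2{\bf m}_I)=0 .
\end{equation}
The EFEs make $\sum_IT^I$ independent of $t$, but not the separate terms. We call an element {\it steady} if $T^I$ is independent of $t$. For a steady element $p_I\xi^a$ is conserved by itself, and hence so is $-w_I(u_I^b\xi_b)u_I^a$. In the metric \eqref{metric} this reads
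\begin{equation}\label{q}
D\cdot{\bf q}_I=0,\qquad {\bf q}_I=\mu_I(N-{\bf v}_I\cdot{\bf X})(N{\bf v}_I-{\bf X}).
\end{equation}

\section{Synchronizable elements and a flux identity}
Let $\Omega_I\subset\Sigma$ be the open set of points at which $w_I\neq0$ at some time. The element is {\it synchronizable} if there is a $C^1$ function $\sigma$ on $\Omega_I$ whose graph $t=\sigma(x)$ is orthogonal to $u_I$ wherever $w_I\ne0$. Equivalently, at those points of the graph,
\begin{equation}\label{sync}
{\bf v}_I=(N-{\bf v}_I\cdot{\bf X})\,D\sigma .
\end{equation}
If $\xi$ is timelike, the one-form $u^I_adx^a$ is proportional to $dt-a$, where $a={\bf v}_I/(N-{\bf v}_I\cdot{\bf X})$. A smooth steady element is irrotational when $a$ is closed, and synchronizable when all circulations $\oint a$ vanish. The two notions therefore agree if $\Omega_I$ is simply connected. For fluids that fill a closed universe, neither steadiness nor a topological assumption is needed.

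\medskip\noindent
{\bf Lemma 1.} {\it Let $\Sigma$ be closed, $\xi$ timelike, and all $w_I\ge0$. An irrotational element with $w_I>0$ everywhere is synchronizable.}
\medskip

We first show by the usual null line argument that $\pi_1(\Sigma)$ is finite. The travel time of light defines a Finsler metric on $\Sigma$. If $\pi_1(\Sigma)$ were infinite, the universal cover would contain a minimizing line, obtained as a limit of long minimizing segments recentered by deck transformations. This line lifts to an achronal null geodesic with tangent $k$. The geodesic is complete, because conservation of $k^a\xi_a$ and compactness of $\Sigma$ make its affine parameter comparable to $t$. But $R_{ab}k^ak^b=\sum_J w_J(u_J^ak_a)^2>0$, so it has conjugate points and is not achronal (Propositions 4.4.5 and 4.5.12 of \cite{HE}).

For an irrotational element the equation $dt=a(t,x)$ is integrable. Since $|a|\le(N-|{\bf X}|)^{-1}$ is bounded, its solutions continue along every path in $\Sigma$. Continuation around loops makes $\pi_1(\Sigma)$ act on the $t$ axis by increasing homeomorphisms, and a finite group can act in this way only trivially. Each solution is thus a single-valued function $\sigma$, which proves the lemma.

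The next identity lets us integrate by parts without any information on the boundary of the region where an element moves. The cutoff at infinity is Gaffney's \cite{Gaf}.

\medskip\noindent
{\bf Lemma 2.} {\it Let ${\bf Q}$ be a locally Lipschitz vector field with integrable divergence. Suppose there are compactly supported Lipschitz functions $0\le\zeta_k\uparrow1$ with $\int|{\bf Q}||D\zeta_k|\to0$. Let $\psi$ be bounded and $C^1$ on $\Omega=\{{\bf Q}\ne0\}$, with ${\bf Q}\cdot D\psi$ nonnegative or integrable. Then}
\begin{equation}\label{flux}
\int_\Omega{\bf Q}\cdot D\psi=-\int_\Omega\psi\,D\cdot{\bf Q}.
\end{equation}

To see this, put $\eta_\delta=\min\{1,\max\{0,|{\bf Q}|/\delta-1\}\}$. The field $\zeta_k\eta_\delta\psi{\bf Q}$ has compact support in $\Omega$, so
\begin{equation*}
\int\zeta_k\eta_\delta({\bf Q}\cdot D\psi+\psi D\cdot{\bf Q})=-\int\zeta_k\psi\,{\bf Q}\cdot D\eta_\delta-\int\eta_\delta\psi\,{\bf Q}\cdot D\zeta_k .
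\end{equation*}
On the support of $\zeta_k$, the function $|{\bf Q}||D\eta_\delta|$ is at most twice the Lipschitz constant of $|{\bf Q}|$. It vanishes outside the set $\delta\le|{\bf Q}|\le2\delta$, whose volume there tends to zero with $\delta$. Letting $\delta\to0$ and then $k\to\infty$ removes both terms on the right. Monotone or dominated convergence gives \eqref{flux}.

\section{Static spacetimes with noncomoving elements}
We can now prove the main statement.

\medskip\noindent
{\bf Theorem 1.} {\it Consider a static solution of \eqref{EFE} whose optical metric $N^{-2}\gamma$ is complete. Let every element obey the dominant energy condition, and let $E=\int N\sum_Ie_I$ be finite. Suppose that element $2$ is synchronizable and that elements $3,\dots,n$ are synchronizable and steady. Then
\begin{equation}\label{main}
(\rho_I+p_I)\,{\bf v}_I=0\qquad\text{for every }I .
\end{equation}
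On any connected open region where an element is noncomoving, $p_I=-\rho_I=const$.}
\medskip

Completeness of the optical metric means that the static slices are Cauchy surfaces. It holds for closed universes, for asymptotically flat stars, and for static regions bounded by black hole or cosmological horizons. Let $r$ be the optical distance from a fixed point, and put $\zeta_k=\min\{1,\max\{0,2-r/k\}\}$. These functions have compact support and $|D\zeta_k|\le1/(kN)$. The cutoff hypothesis of Lemma 2 therefore holds whenever $\int|{\bf Q}|/N<\infty$.

{\it The steady elements.} This step is a relativistic form of the classical uniqueness theorem for potential flow \cite{Lamb}. For $I\ge3$ take ${\bf Q}=N^2{\bf m}_I$ and $\psi=\arctan\sigma$. Then $\int|{\bf Q}|/N\le E$, and $D\cdot{\bf Q}=0$ by \eqref{energy}. Equations \eqref{sync} and \eqref{flux} give
\begin{equation*}
\int_{\{{\bf m}_I\neq0\}}\frac{N\mu_Iv_I^2}{1+\sigma^2}=0 ,
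\end{equation*}
so ${\bf m}_I=0$. It follows that $T^1+T^2$ is independent of $t$ and that ${\bf m}_2=-{\bf m}_1\equiv{\bf m}$.

{\it The remaining flow cannot turn or die away.} Where ${\bf m}=0$, the stress of $T^1+T^2$ is isotropic by \eqref{split}. Where ${\bf m}\neq0$, it equals
\begin{equation}\label{gap}
(p_1+p_2)\gamma+\Pi\,\hat{\bf m}\otimes\hat{\bf m},\qquad \hat{\bf m}=\frac{\bf m}{|{\bf m}|},\qquad \Pi=|{\bf m}|\,(|{\bf v}_1|+|{\bf v}_2|)>0 .
\end{equation}
This stress does not depend on $t$. Neither, therefore, do the set $\Omega=\{{\bf m}\ne0\}$, the eigenvalue gap $\Pi$, and the line spanned by $\hat{\bf m}$. By continuity in $t$, the unit vector $\hat{\bf m}$ is itself independent of $t$. Both speeds are less than that of light, so
\begin{equation}\label{lower}
|{\bf m}(t,x)|>\tfrac12\Pi(x)\qquad\text{for all }t\text{ and all }x\in\Omega .
\end{equation}
Let $\sigma$ be the function that synchronizes element 2. For $x\in\Omega$ we have $w_2\neq0$ at the event $(\sigma(x),x)$. Equation \eqref{sync} then shows that $D\sigma(x)$ is a positive multiple of $\hat{\bf m}(x)$.

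{\it Such a flow cannot last.} For $\tau>0$ put
\begin{equation*}
{\bf Q}=\int_0^\tau N^2{\bf m}\,dt,\qquad \psi=\arctan\sigma .
\end{equation*}
Then $\{{\bf Q}\ne0\}=\Omega$ and $\int|{\bf Q}|/N\le\tau E$. By \eqref{energy}, $D\cdot{\bf Q}=N[e_2(0)-e_2(\tau)]$. Since $0\le e_2\le e_1+e_2$, and the last sum is independent of $t$, we have $\int|D\cdot{\bf Q}|\le E$. Lemma 2 and \eqref{lower} now give
\begin{equation}\label{life}
\tau\int_\Omega N^2\,\Pi\,|D\psi|\;\le\;2\int_\Omega{\bf Q}\cdot D\psi\;\le\;\pi E .
\end{equation}
The integrand on the left is positive and independent of $\tau$. As $\tau$ is arbitrary, $\Omega$ is empty, which proves \eqref{main}. On an open region where ${\bf v}_I\ne0$ we then have $T^I_{ab}=p_Ig_{ab}$, and conservation gives $dp_I=0$. This completes the proof.

In particular, if all elements are noncomoving on a dense set, the spacetime is a static Einstein space. This extends the characterization of de Sitter-type spacetimes in \cite{NKR} to mixtures. For $n=1$ the proof reduces to Eq. \eqref{balance} and uses none of the global or energy conditions. For $n=2$ it assumes no time independence of either fluid.

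Synchronizability was used only to find a function that increases along the flow. The proof therefore also covers vortical flows that possess such a function, for example flows with a positive radial component wherever they move.

\section{Staticity from the absence of circulation}
In this section the metric is only assumed to be stationary.

\medskip\noindent
{\bf Theorem 2.} {\it Consider a stationary solution of \eqref{EFE} with steady elements, each $w_I$ being nonnegative and compactly supported in $\Sigma$. Suppose that each element is either synchronizable or comoving with $\xi$. Assume one of the following.

(a) $\Sigma$ is closed, $\xi$ is timelike, and each element is barotropic, $p_I=p_I(\rho_I)$.

(b) The slices are maximal, and $\Sigma$ is the interior of a manifold made of a compact part and finitely many asymptotically flat ends, with at least one end or boundary component. The fields $N,{\bf X},\gamma,K$ extend regularly to the boundary, where $\xi=0$. In the ends, $N-const.$, ${\bf X}$ and $\gamma_{\alpha\beta}-\delta_{\alpha\beta}$ are $O(r^{-d})$ with $d>1/2$, with the corresponding decay of two derivatives, and $K=O(r^{-1-d})$.

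Then the spacetime is static, and the conclusions of Theorem 1 hold in a static frame.}
\medskip

The boundary components in (b) are bifurcation surfaces of nonrotating horizons, which may be cosmological. Ergoregions are allowed. The maximal slicing is a hypothesis in (b); for its existence in the asymptotically flat setting see \cite{CW}. In (a) we construct it. Contracting the momentum constraint with the shift on a maximal slice is the method of Sudarsky and Wald \cite{SW}. What has to be shown here is that a moving fluid without circulation contributes with the right sign.

{\it A maximal slice in case (a).} We use Gerhardt's theorem \cite{Ger}, which in our sign convention says the following. In a globally hyperbolic spacetime with compact Cauchy surfaces, let $H$ be a smooth function. Suppose that ${\rm tr}K\ge H$ on one spacelike Cauchy surface and ${\rm tr}K\le H$ on a later one. Then a spacelike Cauchy graph with ${\rm tr}K=H$ lies between them.

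Every spacelike graph $t=t(x)$ has $|Dt|\le(N-|{\bf X}|)^{-1}$. Its oscillation is thus at most a fixed number $L>0$. Choose $H(t)$ smooth and nondecreasing, zero on $[-L,L]$, and with $|H(\pm(L+1))|$ larger than the maximum of $|{\rm tr}K|$ on the slices $t=const$. The slices $t=\pm(L+1)$ are barriers, so there is a graph with ${\rm tr}K=H$.

By the oscillation bound, $H$ does not take both signs on this graph. Use the graph and its translates as the slices in \eqref{metric}. Equation \eqref{constraint} gives $\int N\,{\rm tr}K=-\int D\cdot{\bf X}=0$, and therefore ${\rm tr}K=0$.

{\it The integral identity.} In either case, contract the constraint \eqref{constraint} with ${\bf X}$ and integrate. The boundary terms vanish, leaving
\begin{equation}\label{SWid}
\int N K_{\alpha\beta}K^{\alpha\beta}+\sum_I\int{\bf m}_I\cdot{\bf X}=0 .
\end{equation}
For a synchronizable element, \eqref{q} and \eqref{sync} give
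\begin{equation*}
{\bf q}_I\cdot D\sigma=N\mu_Iv_I^2-{\bf m}_I\cdot{\bf X}.
\end{equation*}
The right side is integrable. Apply Lemma 2 to ${\bf q}_I$ with $\psi=k\arctan(\sigma/k)$, and let $k\to\infty$. The result is
\begin{equation*}
\int{\bf m}_I\cdot{\bf X}=\int N\mu_Iv_I^2 .
\end{equation*}
For an element comoving with $\xi$ we have $N{\bf v}_I={\bf X}$, and the same equality holds pointwise. Equation \eqref{SWid} becomes
\begin{equation}\label{positive}
\int N\Big(K_{\alpha\beta}K^{\alpha\beta}+\sum_I\mu_Iv_I^2\Big)=0 .
\end{equation}
Hence $K=0$ and $w_I{\bf v}_I=0$. In particular ${\bf X}$ is a Killing vector of $\gamma$. It remains to show that $N\nu=\xi-{\bf X}$ is a Killing vector of the spacetime.

{\it Case (b).} A Killing vector that vanishes on a boundary surface has zero derivative there, by antisymmetry, and so vanishes identically. The same is true of one that tends to zero in an asymptotically flat end \cite{COM}. Thus ${\bf X}=0$.

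{\it Case (a).} We now have $T^I_{ab}=w_I\nu_a\nu_b+p_Ig_{ab}$, and $\nu$ has no expansion. Conservation gives $\nu(\rho_I)=0$. Steadiness then gives ${\bf X}(\rho_I)=0$, and the EOS gives ${\bf X}(p_I)=0$. With $K=0$ the lapse satisfies
\begin{equation*}
D^2N=VN,\qquad V=\tfrac12\sum_I(\rho_I+3p_I)-\Lambda .
\end{equation*}
Since ${\bf X}$ preserves $\gamma$ and $V$, the function $N'={\bf X}(N)$ solves the same equation. Therefore $D\cdot[N^2D(N'/N)]=0$, and $N'/N$ is constant. The constant is zero, as one sees at a maximum of $N$. So ${\bf X}$ preserves the metric \eqref{metric}, and $N\nu$ is a hypersurface orthogonal timelike Killing vector. This proves Theorem 2.

Together with Lemma 1 this gives a statement with no assumption on the topology or the slicing:\\
{\it a closed universe with a timelike Killing vector as in \eqref{metric}, filled with steady irrotational barotropic fluids having $w_I>0$, is static for any $\Lambda$, and all the fluids are at rest in a common static frame.}\\
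For one element, steadiness is automatic.

\section{Closed universes with moving nondark elements}
We now show that the conditions on the flows in Theorem 1 cannot be removed.

\subsection{Two counterstreaming fluids on a squashed sphere}
The first example is elementary, and we claim no novelty for it. Let $\theta_1,\theta_2,\theta_3$ be a left-invariant orthonormal coframe of the unit sphere $S^3$, and take
\begin{equation*}
ds^2=-dt^2+R^2(\theta_1^2+\theta_2^2+\epsilon^2\theta_3^2).
\end{equation*}
In an orthonormal frame its Ricci tensor is $R^{-2}{\rm diag}(0,\,4-2\epsilon^2,\,4-2\epsilon^2,\,2\epsilon^2)$. Take two fluids with any constant $\rho_I,p_I$ such that $w_I>0$. Let them move along the third direction with nonzero constant velocities satisfying $\mu_1v_1+\mu_2v_2=0$. Each $u_I$ is a unit Killing vector, so each $T^I$ is conserved.

With $\mu=\mu_1+\mu_2$ and $\Pi=\mu_1v_1^2+\mu_2v_2^2$, the EFEs reduce to
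\begin{equation*}
R^2=\frac4{2\mu+\Pi},\qquad\epsilon^2=\frac{2(\mu+\Pi)}{2\mu+\Pi},\qquad\Lambda=\mu-\tfrac12\sum_I(\rho_I-p_I).
\end{equation*}
Thus Theorem 1 fails, for every pair of equations of state, once two elements are allowed to circulate, even if both are steady.

\subsection{Universes with a single Killing vector}
In that example the fluids move along a symmetry. One might hope to recover the theorem when there is no such symmetry. The following result rules this out, and does the same for Theorem 2.

\medskip\noindent
{\bf Theorem 3.} {\it Fix a smooth barotropic EOS and a state with $w>0$ and $c_s^2=dp/d\rho>0$. Suppose that $3+c_s^{-2}\ne l(l+2)$ for every integer $l$, as is the case whenever $c_s^2>1/5$. For each integer $j\ge2$, two one-parameter families of smooth solutions on $\mathbb R\times S^3$ branch from the Einstein static universe along a curl eigenfield with eigenvalue $2j+2$:

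(i) static solutions with two steady noncomoving elements having this EOS;

(ii) stationary nonstatic solutions with one element having this EOS.

For small nonzero values of the parameter, every Killing vector is a constant multiple of $\xi$.}
\medskip

The proof combines DeTurck's gauge \cite{DeT} with bifurcation in a symmetry class where the eigenvalue is simple \cite{CR,GSS}. Solving gauge-fixed equations by the implicit function theorem and then removing the gauge is also the strategy used for elastic bodies in \cite{ABS}.

Choose the unit of length so that the background $\bar g=-dt^2+\bar\gamma$ has unit radius. Then $\sum_Iw_I=2$ and $\frac12\sum_I(\rho_I-p_I)+\Lambda=2$ in the background, and we keep this value of $\Lambda$. Below, curl and the nonnegative Hodge Laplacian $\Delta$ refer to the round metric $\bar\gamma$.

{\it The fluid.} Put $F=\exp\int dp/w$, normalized to $1$ in the chosen state, and write $p=P(F)$, so that $w=FP'(F)$. For a small one-form $b$ on $S^3$ define
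\begin{equation}\label{fluid}
C=-dt+b,\qquad F^2=-g^{ab}C_aC_b,\qquad T_{ab}[b]=\frac{P'(F)}{F}C_aC_b+P(F)g_{ab}.
\end{equation}
This is a perfect fluid with the given EOS and with $u_a=C_a/F$. With $j^a=P'C^a/F$ one finds
\begin{equation*}
\nabla^aT_{ab}=C_b\nabla_aj^a+j^a(dC)_{ab}.
\end{equation*}
For a metric independent of $t$, put $J^\alpha=\sqrt{-g}\,j^\alpha/(P'(1)\sqrt{\bar\gamma})$, and lower its index with $\bar\gamma$. We impose the Beltrami condition (compare \cite{Guil})
\begin{equation}\label{Beltrami}
{\rm curl}\,b=\lambda J,\qquad\lambda=const.\neq0 .
\end{equation}
Its divergence gives $\nabla_aj^a=0$. It also gives $j^a(dC)_{ab}=0$, because $J$ is parallel to ${\rm curl}\,b$. So \eqref{Beltrami} implies that $T[b]$ is conserved.

In case (ii) the source is $T[b]$. In case (i) it is $T[b]+T[-b]$ and $g_{0\alpha}=0$. There $J$ is odd in $b$, so \eqref{Beltrami} makes both elements conserved.

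{\it The symmetry class.} We use the following spectral facts on $S^3$ \cite{spec}. On functions and exact one-forms the eigenvalues of $\Delta$ have the form $l(l+2)$. On coexact one-forms $\Delta={\rm curl}^2$, and curl has eigenvalues $\pm2,\pm3,\dots$, with $\pm2$ belonging to the Killing fields.

Let $H_j$ denote the real homogeneous harmonic polynomials of degree $j$ on $\mathbb R^3$. Under $SO(4)/\{\pm1\}=SO(3)\times SO(3)$, with the factors suitably ordered, the eigenspace of curl with eigenvalue $\kappa=2j+2$ is $H_{j+1}\otimes H_j$. The Killing fields form $(H_1\otimes H_0)\oplus(H_0\otimes H_1)$.

Let ${\cal D}_j\subset SO(3)$ be generated by the rotation through $\pi/j$ about the $z$ axis and the half-turn about the $x$ axis. Let $\chi_j$ be the character equal to $-1$ and $+1$ on these generators. The vectors of $H_j$ that transform by $\chi_j$ are exactly the multiples of
\begin{equation*}
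y_j={\rm Re}\,(x+iy)^j .
\end{equation*}
Indeed, the first generator selects the azimuthal numbers $\pm j$, and the second selects the real part.

Let ${\cal D}\subset SO(4)$ be the preimage of ${\cal D}_{j+1}\times{\cal D}_j$, and put $\chi=\chi_{j+1}\chi_j$. We restrict $b$ to one-forms that transform by $\chi$. Three properties will be needed.

(1) In this class the eigenvalue $\kappa$ is simple, with eigenfield $b_0=y_{j+1}\otimes y_j$.

(2) No nonzero Killing field of $S^3$ is invariant under ${\cal D}$, since neither factor fixes a vector of $\mathbb R^3$. None transforms by $\chi$ either, since on each summand one factor acts trivially, whereas $\chi$ is nontrivial on both factors.

(3) No nonzero Killing field $(Y_1,Y_2)$ preserves $b_0$. The terms $Y_1y_{j+1}\otimes y_j$ and $y_{j+1}\otimes Y_2y_j$ are orthogonal, so both would have to vanish. But a rotation field preserving $y_j$ vanishes at the $2j\ge4$ isolated maxima of $|y_j|$ on $S^2$, and is therefore zero. The same applies to $y_{j+1}$.

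We restrict the metric to be independent of $t$ and invariant under a group ${\cal G}$. In case (ii), ${\cal G}$ consists of the maps $(t,x)\mapsto(\chi(A)t,Ax)$ with $A\in{\cal D}$. In case (i) it consists of all the maps $(t,x)\mapsto(\pm t,Ax)$. Since $T$ is even in $C$, the source is then ${\cal G}$-invariant.

{\it The reduced field equations.} Put $W^a=g^{bc}(\Gamma^a_{bc}-\bar\Gamma^a_{bc})$ and consider
\begin{equation}\label{reduced}
R_{ab}-\nabla_{(a}W_{b)}=S_{ab}\equiv\sum_I\Big[w_Iu^I_au^I_b+\tfrac12(\rho_I-p_I)g_{ab}\Big]+\Lambda g_{ab}.
\end{equation}
For $g=\bar g+h$ the left side linearizes to $\frac12\Delta_Lh$, where $\Delta_L$ is the Lichnerowicz Laplacian. From \eqref{fluid}, $\delta F=h_{00}/2$. The total pressure and density therefore vary by $h_{00}$ and $c_s^{-2}h_{00}$, and
\begin{gather*}
\delta S_{00}=\tfrac12(3+c_s^{-2})h_{00},\qquad \delta S_{0\alpha}=2h_{0\alpha}-2b_\alpha,\\
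\delta S_{\alpha\beta}=2h_{\alpha\beta}+\tfrac12(c_s^{-2}-1)h_{00}\bar\gamma_{\alpha\beta}.
\end{gather*}
The linearized equations are
\begin{gather}
(\Delta-3-c_s^{-2})h_{00}=0,\label{l1}\\
(\Delta-4)h_{0\alpha}=-4b_\alpha,\label{l2}\\
(\Delta_L-4)h_{\alpha\beta}=(c_s^{-2}-1)h_{00}\bar\gamma_{\alpha\beta}.\label{l3}
\end{gather}
In case (i) the mixed components, and with them \eqref{l2}, are absent.

The operator in \eqref{l1} is injective by hypothesis, and the one in \eqref{l2} by property (2). The operator in \eqref{l3} is $\Delta-4$ on the trace and $D^*D+2$ on the trace-free part, so it too is injective. All three are elliptic and self-adjoint, and the system is triangular. It is thus an isomorphism from $C^{3,1/2}$ to $C^{1,1/2}$ on invariant tensors. By the implicit function theorem, \eqref{reduced} has a solution $g[b]$ depending smoothly on small $b\in C^{1,1/2}$, with $g[0]=\bar g$.

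{\it The bifurcation.} Substitute $g[b]$ into \eqref{Beltrami}. The map $b\mapsto{\rm curl}\,b-\lambda J$ is smooth from the space of forms with $b,\,{\rm curl}\,b\in C^{1,1/2}$ to $C^{1,1/2}$. It respects the symmetry class and vanishes at $b=0$. Since $\delta J_\alpha=b_\alpha-h_{0\alpha}$, its linearization is ${\rm curl}-\lambda M$, where
\begin{equation*}
M=1\ \text{ in case (i)},\qquad M=\Delta(\Delta-4)^{-1}\ \text{ in case (ii)}.
\end{equation*}
On exact forms this operator is $-\lambda M$, which is an isomorphism. On coexact forms it is a compact perturbation of the isomorphism curl. It therefore has Fredholm index zero.

It annihilates a curl eigenfield with eigenvalue $\kappa'$ exactly when $\lambda=\kappa'$ in case (i), or $\lambda=\kappa'-4/\kappa'$ in case (ii). Both expressions are injective on the integers $|\kappa'|\ge3$. At the value $\lambda_0$ corresponding to $\kappa$, the kernel is thus spanned by $b_0$, by property (1). The operator is symmetric, so its range is the orthogonal complement of $b_0$. Its $\lambda$ derivative sends $b_0$ to $-Mb_0$, a nonzero multiple of $b_0$, which is not in the range.

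These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}. It yields a curve of solutions of \eqref{Beltrami} and \eqref{reduced},
\begin{equation}\label{branch}
b=s\,b_0+o(s),\qquad\lambda\to\lambda_0\qquad(s\to0).
\end{equation}

{\it Removal of the gauge.} Along this curve the source is conserved. The Bianchi identity applied to \eqref{reduced} gives
\begin{equation}\label{gauge}
\nabla^b\nabla_bW^a+R^a{}_bW^b=0,
\end{equation}
an elliptic equation for the invariant, time-independent field $W$. At $g=\bar g$ it reads $\Delta W^0=0$ and $(\Delta-4)W_\alpha=0$. Then $W^0$ is constant, and it vanishes because ${\cal G}$ contains a map reversing $t$. The spatial part is a Killing field, and it vanishes by property (2). Injectivity of an elliptic operator on a closed manifold persists under small changes of its coefficients. So $W=0$ for small $s$, and the full EFEs hold.

For smoothness, write $b=b'+d\psi$ with $b'$ coexact. If $b\in C^{k,1/2}$, then \eqref{reduced} gives $g\in C^{k+2,1/2}$, and \eqref{Beltrami} gives $b'\in C^{k+1,1/2}$. The equation ${\rm div}J=0$ is elliptic in $\psi$ for small $b$, and gives $\psi\in C^{k+2,1/2}$. Hence $b\in C^{k+1,1/2}$, and we iterate.

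{\it The Killing vectors.} In case (ii) every Killing vector preserves $u$ and $F$, and hence the tensor $\Theta_s=s^{-1}dC$. In case (i) it preserves the unique timelike eigendirection of the total source. It then preserves $\Theta_s$, now defined as $s^{-2}$ times the trace-free part of the spatial stress. By \eqref{branch}, $\Theta_s$ converges in $C^1$ to a tensor $\Theta_0$. In case (ii) this is $db_0$, and in case (i) it is a nonzero multiple of the trace-free part of $b_0\otimes b_0$.

Suppose that there were a Killing vector independent of $\xi$ for a sequence $s\to0$. Subtract a multiple of $\xi$ to make it orthogonal to $\xi$ at a fixed event. Normalize the pair formed by its value and first derivative there. By the Killing transport equations, a subsequence converges in $C^1$ on compact sets to a nonzero Killing vector of $\bar g$.

The limit is orthogonal to $\xi$ at that event, so it is a Killing field $Y$ of $S^3$, and it preserves $\Theta_0$. In case (ii) it then preserves $b_0=\kappa^{-1}{\rm curl}\,b_0$. In case (i) its flow preserves $b_0$ up to sign at each point, and hence preserves $b_0$ by continuity. Both conclusions contradict property (3).

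Finally, $J=\lambda^{-1}{\rm curl}\,b$ is not identically zero, so the elements move relative to $\xi$, although $w>0$. In case (ii) a static Killing vector would be a multiple of $\xi$, contradicting \cite{NKR}. This completes the proof of Theorem 3.

\subsection{Three oscillating irrotational fluids}
It remains to show that steadiness, which Theorem 1 does not require of the first two elements, is needed for the third.

\medskip\noindent
{\bf Theorem 4.} {\it There are smooth static solutions on $\mathbb R\times S^3$ with three synchronizable stiff elements, $p_I=\rho_I>0$, all of which move in the static frame.}
\medskip

The time dependence is hidden from the metric as it is in a boson star \cite{Kaup}. A solution of $\nabla^a\nabla_a\phi=0$ with timelike gradient is a conserved stiff fluid, with $p=\rho=-\frac12\nabla^a\phi\nabla_a\phi$. Take $\Lambda=2$, a static metric, and
\begin{equation*}
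\phi_I=\sqrt{\tfrac23}\,\Big[t+f(x)\cos\Big(\omega t+\frac{2\pi I}3\Big)\Big],\qquad I=1,2,3 .
\end{equation*}
The oscillating terms cancel in $\sum_Id\phi_I\otimes d\phi_I$, and $t$ solves the wave equation in any static metric. The field equations become
\begin{gather}
{\rm Ric}=(2+\omega^2f^2)\,dt\otimes dt+df\otimes df+2g,\label{s1}\\
N^{-1}D\cdot(NDf)+\omega^2N^{-2}f=0.\label{s2}
\end{gather}
Regard $S^3$ as the unit sphere in $\mathbb R^4$. Let ${\cal G}$ be generated by $t\to-t$, by $x_4\to-x_4$, and by $O(3)$ acting on $(x_1,x_2,x_3)$. Take $g$ invariant under ${\cal G}$, and take $f\in C^{3,1/2}$ invariant under $O(3)$ and odd in $x_4$.

At $f=0$ the source in \eqref{s1} is that of \eqref{fluid} with $b=0$ and $P=F^2$. Equations \eqref{l1} and \eqref{l3} therefore apply with $c_s=1$, and the reduced form of \eqref{s1} has a solution $g[f,\omega]$ with $g[0,\omega]=\bar g$.

After substitution, \eqref{s2} linearizes to $(\omega^2-\Delta)f=0$. In our symmetry class $\omega^2=3$ is a simple eigenvalue, with eigenfunction $x_4$. The Crandall-Rabinowitz theorem gives solutions $f=s\,x_4+o(s)$. No nonzero Killing field of $S^3$ is $O(3)$-invariant, so \eqref{gauge} again gives $W=0$. Elliptic regularity gives smoothness.

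For small $s\neq0$ the gradients of the $\phi_I$ are timelike and $\partial_t\phi_I$ is bounded below by a positive constant. The level sets of $\phi_I$ are then graphs over $S^3$ orthogonal to $u_I$, so each element is synchronizable. Its velocity ${\bf v}_I=-ND\phi_I/\partial_t\phi_I$ is not identically zero. This proves Theorem 4.

\section{Conclusion}
For one perfect fluid, the alternative between rest and a dark EOS in a static spacetime is algebraic \cite{NKR}. We have shown that it extends to mixtures for a different reason. A counterflow of two elements is recorded in the anisotropy of the stress, so it can neither turn nor decay. Without circulation it would then transport energy in one direction forever. Under the hypotheses of Theorem 1,\\
{\it every element of the source of a static spacetime is at rest or has $p=-\rho$, whatever the number of elements, their equations of state, and the spatial symmetry.}\\
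Under those of Theorem 2, stationarity of the metric is enough.

Two circulating elements, or three time-dependent elements without circulation, do produce regular static universes in which ordinary matter moves. A single circulating element produces stationary universes with no second Killing vector. Our results for mixtures are global and assume separate conservation of the elements. They do not cover elements that exchange energy, and they do not decide whether the solutions of Theorem 3 have asymptotically flat counterparts.

\end{document}
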